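\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\ft{\mathfrak t}
\newcommand\TC{T_{\mathbb C}}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\lin{\operatorname{lin}}
\newcommand\ri{\operatorname{ri}}
\newcommand\codim{\operatorname{codim}}

\begin{document}

\title{Polyhedral cutting of K\"ahler manifolds}
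\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a compact K\"ahler manifold with a Hamiltonian torus action along an arbitrary rational polyhedral subdivision, and compare the cohomology of an equivariant holomorphic vector bundle with that of its cuts. For each of Braverman's two Morse-type inequalities, originally proved for a circle acting freely on the cutting level, we find the exact range of validity: it holds for all manifolds and bundles if and only if the subdivision has no directed cycle of a specified kind. No transversality or freeness is assumed. In particular, for the usual cut bundles both inequalities hold for all subdivisions in rank at most two, and both can fail in every higher rank. For the circle we identify the error term.

The proof uses a filtration of a \v Cech complex and needs no degeneration of the manifold.
\end{abstract}

\maketitle

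\section{Introduction}

Let $M$ be a compact K\"ahler manifold with a holomorphic Hamiltonian action of a compact torus $T$ and moment map $\mu:M\to\ft^*$. Let $E$ be an equivariant holomorphic vector bundle over $M$. A rational polyhedron $P\subset\ft^*$ determines a cut $(M_P,E_P)$, see \cite{Le,LMTW,BGL1}. When $P$ runs through a subdivision $\cP$ of $\ft^*$, the cuts fit together into a reducible complex space $M_{cut}$.

For a circle acting freely on $\mu^{-1}(0)$ and the subdivision of $\RR$ into two half-lines, Braverman \cite{Br} proved two Morse-type inequalities. The first bounds $H^*(M,E)$ by the cohomology of $M_{cut}$. The second, conjectured for pre-quantum line bundles by Wu and Zhang \cite{WZ}, bounds it by the cohomology of the separate pieces. For pre-quantum line bundles Wu \cite{Wu1} later obtained a short exact sequence; this case is closely tied to the quantization theorem of Teleman \cite{Te}. For arbitrary bundles and subdivisions transverse to $\mu$, Meinrenken \cite{Me} proved a gluing formula for the index. One would therefore expect both inequalities to hold for every torus and every subdivision.

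In this paper we show that this expectation is correct for $\dim T\le2$, even at singular levels, and false for $\dim T\ge3$. More precisely, a weight $\lam$ orients those walls of $\cP$ which are not parallel to it. We prove that each inequality holds in weight $\lam$ for all $(M,E)$ exactly when certain directed cycles are absent (Theorems~\ref{T:cut} and \ref{T:pieces}). When such a cycle exists, cutting can destroy all the cohomology of weight $\lam$. In the original setting of \cite{Br} we replace the first inequality by long exact sequences, valid for every $E$ (Theorem~\ref{T:circle}).

Braverman's proof realizes $M_{cut}$ as a flat limit of $M$. His method extends to regular subdivisions, those defined by a convex piecewise linear function, since these give toric degenerations (cf.\ \cite{Al}, and \cite{TZ} for a symplectic version). For other subdivisions this family is not available. We keep Braverman's singular space, but show that in each weight $M$ and $M_{cut}$ have \v Cech complexes with the same terms and different differentials. Comparing the differentials is a combinatorial problem.

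The combinatorics has known sources. Our cycles are variants of the cycles of the ``in front'' relation studied by Edelsbrunner \cite{Ed} and by Guibas and Yao \cite{GY}, and the half-open cells that appear are familiar from lattice point counting \cite{KV}. A cycle in a fan, due to Jurkiewicz \cite{Ju}, also underlies the failure of the fixed-point Morse inequalities on non-K\"ahler manifolds \cite{Wu2}. Our counterexamples are projective. Non-abelian cuts are not treated here.

Section~\ref{S:main} states the results and ends with an example. Section~\ref{S:geom} constructs $M_{cut}$ and the \v Cech complexes. Section~\ref{S:filt} proves the inequalities, and Section~\ref{S:toric} proves that our conditions are necessary.

\section{Main results}\label{S:main}

\subsection{Weights and Poincar\'e polynomials}
Let $\Lambda\subset\ft^*$ be the weight lattice. We use the signs of \cite{Br}, so that the line $\CC_\lam$ of weight $\lam$ has moment map $-\frac12|w|^2\lam$. The actions on $M$ and $E$ extend to the complex torus $\TC$; they need not be effective. We write $W_\lam$ for the weight space of a representation $W$. For an equivariant coherent sheaf $\mathcal E$ on a compact complex space $Z$ put
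$$
 b_\lam(Z,\mathcal E)=\sum_p t^p\dim H^p(Z,\mathcal E)_\lam .
$$
The Morse-type inequality $b\succeq b'$ means that $b-b'=(1+t)\Theta(t)$ for a polynomial $\Theta$ with nonnegative coefficients.

\subsection{Subdivisions}
A \emph{subdivision} $\cP$ is a finite family of nonempty polyhedra, called \emph{cells}, which cover $\ft^*$. Each cell is given by inequalities $\langle\xi,v\rangle\ge c$ with $v$ integral and $c$ real. Faces of cells are cells, and two cells that meet do so in a common face. Cells of codimension $0$ and $1$ are \emph{chambers} and \emph{walls}. The subdivision is \emph{regular} if its chambers are the maximal domains of linearity of a convex function.

We write $P\le Q$ if $P$ is a face of $Q$. We denote by $\ri P$ the relative interior of $P$ and by $\lin P$ the linear space parallel to $P$. For $P\le Q$ let $C_P(Q)=\RR_{\ge0}(Q-P)$ be the tangent cone of $Q$ along $P$. For fixed $P$ these cones form a complete fan.

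A \emph{twist} is a family $\psi$ of weights $\psi_P$ such that $\psi_P-\psi_Q\in\lin Q$ whenever $P\le Q$. The usual cut bundles of \cite{Br,Me} correspond to $\psi=0$. If each cell $P$ contains a weight $\psi_P$, these weights form the \emph{tautological} twist, which is the one suited to pre-quantum bundles.

\subsection{The cut space}\label{SS:cut}
Let $X_P$ be the toric variety with moment polyhedron $-P$. Glue the $X_P$ along the subvarieties $X_{P\cap Q}$ to obtain a reducible variety $X$, as in \cite{Al}. Its $\TC$-orbits correspond to the cells, and $P_z$ denotes the cell of the orbit of $z$. The twist defines an equivariant line bundle $L$ on $X$, trivial if $\psi=0$; see Section~\ref{SS:charts}. For $x\in M$ put $\Delta_x=\mu(\overline{\TC x})$, and let
$$
 Y=\{(x,z)\in M\times X:\ \Delta_x\cap P_z\ne\emptyset\}.
$$
By Lemma~\ref{L:quot}, the diagonal action has a compact quotient
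$$
 q:Y\to M_{cut}=Y/\!/\TC .
$$
The image $M_P$ of $Y\cap(M\times X_P)$ is the K\"ahler reduction of $M\times X_P$, that is, the cut of $M$ by $P$. Let $E_{cut}$ be the invariant part of $q_*\cO(E\boxtimes L)$, and define $E_P$ on $M_P$ in the same way. These are coherent sheaves, and they are vector bundles if the action on $Y$ is free. The torus acts on all these objects through its action on $(M,E)$.

\begin{Def}
Fix $\cP$, $\psi$ and $\lam\in\Lambda$, and put $\nu_P=\lam-\psi_P$. A wall $F$ is \emph{neutral} if $\nu_F\in\lin F$, and \emph{oriented} otherwise. If $F$ separates the chambers $R$ and $R'$, we write $R\to R'$ when $\nu_F\in C_F(R')$. Thus a neutral wall may be crossed both ways, and an oriented wall only in the direction of $\nu_F$.

A \emph{$\lam$-cycle} is a closed path $R_0\to R_1\to\dots\to R_m=R_0$ which crosses at least one oriented wall. It is \emph{strict} if it crosses only oriented walls.
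\end{Def}

In the next two theorems $\cP$, $\psi$ and $\lam$ are arbitrary.

\begin{Thm}\label{T:cut}
The inequality
\begin{equation}\label{E:cut}
 b_\lam(M_{cut},E_{cut})\succeq b_\lam(M,E)
\end{equation}
holds for all $(M,\mu,E)$ if and only if there is no $\lam$-cycle. More precisely:

\textup{(a)} If there is no $\lam$-cycle, there is a spectral sequence with first page $H^*(M_{cut},E_{cut})_\lam$ converging to $H^*(M,E)_\lam$. If all walls are neutral, these two spaces are isomorphic.

\textup{(b)} If there is a $\lam$-cycle, there are a projective toric manifold $M$ and a line bundle $E$ with $b_\lam(M,E)=t+t^2$ and $b_\lam(M_{cut},E_{cut})=0$.
\end{Thm}

\begin{Thm}\label{T:pieces}
The inequality
\begin{equation}\label{E:pieces}
 \sum_{P\in\cP}t^{\codim P}\,b_\lam(M_P,E_P)\succeq b_\lam(M,E)
\end{equation}
holds for all $(M,\mu,E)$ if and only if there is no strict $\lam$-cycle. More precisely:

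\textup{(a)} If there is no strict $\lam$-cycle, there is a spectral sequence with first page $\bigoplus_PH^{*-\codim P}(M_P,E_P)_\lam$ converging to $H^*(M,E)_\lam$.

\textup{(b)} If there is a strict $\lam$-cycle, there are a projective toric manifold $M$ and a line bundle $E$ with $b_\lam(M,E)=t+t^2$ and $b_\lam(M_P,E_P)=0$ for all $P$.
\end{Thm}

In both theorems the spectral sequence implies the inequality: the coefficient of $t^p$ in $\Theta$ is the sum of the ranks of the differentials leaving total degree $p$.

\begin{Cor}\label{C:rank}
\textup{(a)} If $\cP$ is regular, \eqref{E:cut} and \eqref{E:pieces} hold for all twists and all weights.

\textup{(b)} If $\dim T\le2$ and $\psi=0$, they hold for all subdivisions and all weights.

\textup{(c)} For every $T$ with $\dim T\ge3$, both fail in an example with $\psi=0$ in which all the cuts are smooth.

\textup{(d)} If $\psi=0$, then $H^*(M_{cut},E_{cut})^T\cong H^*(M,E)^T$ for every torus, subdivision and bundle.
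\end{Cor}

For the circle there is an exact statement. Let $\cP$ consist of $\RR_{\ge0}$, $\RR_{\le0}$ and $\{0\}$, let $\psi=0$, and denote the cuts by $M_+$, $M_-$ and $M_{red}$. Zero may be a singular value of $\mu$.

\begin{Thm}\label{T:circle}
For every weight $k>0$ there is a long exact sequence
\begin{multline*}
 \cdots\to H^p(M_-,E_-)_k\to H^p(M,E)_k\to H^p(M_+,E_+)_k\\
 \xrightarrow{\ \delta^p_k\ }H^{p+1}(M_-,E_-)_k\to\cdots .
\end{multline*}
For $k<0$ the same holds with $+$ and $-$ exchanged. In weight zero there is a Mayer--Vietoris sequence
\begin{multline*}
 \cdots\to H^p(M,E)_0\to H^p(M_+,E_+)_0\oplus H^p(M_-,E_-)_0\\
 \to H^p(M_{red},E_{red})\to\cdots .
\end{multline*}
The error term $\Theta$ in \eqref{E:cut} is $\sum_pt^p\operatorname{rank}\delta_k^p$ for $k\neq0$, and is zero for $k=0$.
\end{Thm}

\subsection{Example}\label{SS:ex}
Subdivide $\RR^2$ into five chambers by the triangle with vertices $(0,0)$, $(6,0)$, $(0,6)$ and the four rays $v+\RR_{\ge0}d$ below. Let $\Delta=[-1,17]\times[-5,9]$.
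$$
\begin{array}{c|c|c|c}
 v&d&\det(d,\lam-v)&\text{meets }\partial\Delta\text{ at}\\ \hline
 (0,0)&(-1,-4)&4\lam_1-\lam_2&(-1,-4)\\
 (0,0)&(0,-1)&\lam_1&(0,-5)\\
 (6,0)&(2,-1)&\lam_1+2\lam_2-6&(16,-5)\\
 (0,6)&(-1,2)&6-2\lam_1-\lam_2&(-1,8)
\end{array}
$$
Take the tautological twist and $\lam=(1,3)$. All four determinants equal $1$, so the unbounded chambers form a strict $\lam$-cycle. The sides of the triangle are oriented inwards.

Let $M=\CC P^1\times\CC P^1$ with moment polygon $\Delta$, and let $E=K_M\otimes\CC_\lam$. The five polygons $\Delta\cap R$ are Delzant, so the cuts are smooth. We show in Section~\ref{SS:expf} that
\begin{equation}\label{E:ex}
\begin{gathered}
 b_\lam(M,E)=t^2,\\
 b_\lam(M_{cut},E_{cut})=\sum_Pt^{\codim P}b_\lam(M_P,E_P)=1 .
\end{gathered}
\end{equation}
The indices agree, but both inequalities fail.

The twist can be removed by raising the rank. The closed cones over the sets $R\times\{1\}$ and their mirror images in $\RR^2\times\{0\}$ are the chambers of a fan in $\RR^3$. Let a third circle act trivially on $M$, with moment map $1$. Then \eqref{E:ex} holds for this fan with $\psi=0$ and $\lam=(1,3,1)$, and the nonempty cuts are the same as before.

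By Corollary~\ref{C:rank}(a) the planar subdivision is not regular. Nevertheless, for $\psi=0$ it satisfies both inequalities. For the tautological twist and $\lam=(1,4)$ it has a $\lam$-cycle but no strict one. So the two inequalities have different ranges of validity.

\section{The geometric construction}\label{S:geom}

In this section we construct $M_{cut}$ and express all the cohomology groups of Section~\ref{S:main} through one exact functor.

\subsection{Quotients}\label{SS:facts}
A \emph{quotient} of a complex $\TC$-space means an analytic Hilbert quotient: an invariant, locally Stein, holomorphic surjection onto a complex space whose structure sheaf is the sheaf of invariant functions. It is unique if it exists. An invariant open set is \emph{saturated} if it contains the closure of each of its orbits. We use the following facts.

(i) A Stein $\TC$-space has a Stein quotient. Saturated open sets are the preimages of open sets. A closed invariant subspace maps onto a closed subspace, which is its quotient \cite{Sn,He}. The invariant direct image of an equivariant coherent sheaf is coherent \cite{Ro}.

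(ii) In a K\"ahler $\TC$-space with a moment map, call a point semistable if its orbit closure meets the zero level. The semistable set is open and has a quotient, homeomorphic to the symplectic reduction \cite{HL,Sj}.

(iii) Each point of $M$ has an invariant neighbourhood isomorphic to an invariant open subset of an affine $\TC$-variety. This follows from the holomorphic slice theorem \cite{Sj}, since all $T$-orbits are isotropic.

(iv) The set $\Delta_x$ is a convex polytope. Replacing $x$ by its limit under a one-parameter subgroup replaces $\Delta_x$ by the face on which the corresponding linear function is minimal \cite{At}.

The variety $X_P$ is a K\"ahler space with a proper moment map \cite{BGL2}. The orbit closure of $z$ has moment image $-P_z$, and limits are described as in (iv).

\subsection{Charts of $X$}\label{SS:charts}
The sets $X^P=\{z:P_z\ge P\}$ are open and affine. The ring of $X^P$ has a basis $z^\nu$, $\nu\in\Lambda$, where $z^\nu$ has weight $-\nu$. The product $z^\nu z^{\nu'}$ is $z^{\nu+\nu'}$ if $\nu,\nu'$ lie in a common cone $C_P(R)$, and is zero otherwise. For $Q\ge P$, the function $z^\nu$ is nonzero on $X^P\cap X_Q$ exactly when $\nu\in C_P(Q)$.

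The bundle $L$ is defined by frames $e_P$ of weight $-\psi_P$ over $X^P$, with $e_P=z^{\psi_P-\psi_Q}e_Q$ on $X^Q$ for $P\le Q$. Its sections of weight $-\lam$ over $X^P$ are the multiples of $\sigma_P=z^{\nu_P}e_P$. For $P\le Q$ we have $\sigma_P|_{X^Q}=\kappa(P,Q)\sigma_Q$, where
\begin{equation}\label{E:kappa}
 \kappa(P,Q)=\begin{cases}1&\text{if $\nu_P\in C_P(R)$ for some chamber $R\ge Q$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lem}\label{L:quot}
The set $Y$ is open in $M\times X$ and has a compact quotient $M_{cut}$. It is covered by finitely many saturated sets $V\times X^P$ with $V\subset M$ invariant, open and Stein. The subspace $M_P$ is the K\"ahler reduction of $M\times X_P$.
\end{Lem}

\begin{proof}
For $\xi\in\ri P$ put $M^\xi=\{x:\xi\in\Delta_x\}$ and
$$
 Y^\xi=\{(x,z):\xi\in\Delta_x\cap P_z\}=M^\xi\times X^P .
$$
These sets are open by (ii), and their union is $Y$.

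Let $(x',z')\in Y$ lie in the orbit closure of $(x,z)$. In an affine variety, every orbit in the closure of a torus orbit is reached by a one-parameter subgroup. By (iii) and (iv) there is therefore $v\in\ft$ such that $\Delta_{x'}$ is the face of $\Delta_x$ where $v$ is minimal, and $P_{z'}$ is the face of $P_z$ where $v$ is maximal. These faces meet, so the two extreme values are equal. Hence $\Delta_x\cap P_z=\Delta_{x'}\cap P_{z'}$. This shows that $Y^\xi$ is saturated in $Y$.

By (ii), $M^\xi$ is covered by Stein open sets $V$ saturated in $M^\xi$. The sets $V\times X^P$ are Stein and saturated in $Y^\xi$, hence in $Y$. By (i) their quotients glue to a space $M_{cut}$, in which the $M_P$ are closed subspaces.

Along an orbit the moment map is the gradient of the convex Kempf--Ness function. The support function of its closed range is the asymptotic slope of that function, and slopes add in a product. Since the moment map of $M\times X_P$ is proper, the orbit closure of $(x,z)$ has moment image $\Delta_x-P_z$. So $Y\cap(M\times X_P)$ is the semistable set. By (ii), $M_P$ is the reduction, which is compact and Hausdorff. Being a finite union of such closed subspaces, $M_{cut}$ is compact and Hausdorff as well. Compactness gives the finite cover.
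\end{proof}

\subsection{\v Cech complexes}\label{SS:cech}
A \emph{cellular sheaf} $\cS$ consists of finite-dimensional vector spaces $\cS(P)$ and compatible maps $\cS(P)\to\cS(Q)$ for $P\le Q$. Equivalently, it is a sheaf on $\ft^*$ which is constant on each $\ri P$, with stalk $\cS(P)$. We need three examples.
\begin{itemize}
\item The constant sheaf $\CC$.
\item The sheaf $\cK$, with all stalks $\CC$ and maps $\kappa(P,Q)$.
\item The sheaf $\cK_P$. Its stalk at $Q$ is $\CC$ if $Q\le P$ and $\nu_Q\in C_Q(P)$, and is zero otherwise. The maps between nonzero stalks are identities.
\end{itemize}

Choose any finite cover of $Y$ by subsets $V_a\times X^{P_a}\subset Y$, with $V_a$ invariant, open and Stein. Thus for $x\in M$ and $P\in\cP$,
\begin{equation}\label{E:adapt}
 \Delta_x\cap P\neq\emptyset\iff x\in V_a\text{ and }P_a\le P\text{ for some }a.
\end{equation}
Let $\cA$ be the simplicial complex of those nonempty sets $\alpha$ of indices for which the $P_a$, $a\in\alpha$, lie in a common cell. Let $P_\alpha$ be the smallest such cell, and let $V_\alpha=\bigcap_{a\in\alpha}V_a$. Put
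$$
 C^p(\cS)=\bigoplus_{\alpha\in\cA,\ |\alpha|=p+1}\Gamma(V_\alpha,E)_\lam\otimes\cS(P_\alpha),
$$
with the alternating \v Cech differential. The functor $\cS\mapsto C^*(\cS)$ is exact.

\begin{Prop}\label{P:cech}
The complexes $C^*(\cK)$, $C^*(\cK_P)$ and $C^*(\CC)$ compute, respectively,
$$
 H^*(M_{cut},E_{cut})_\lam,\qquad H^*(M_P,E_P)_\lam,\qquad H^*(M,E)_\lam .
$$
\end{Prop}

\begin{proof}
Averaging over a compact torus splits off the weight spaces of a \v Cech complex, compatibly with restriction maps. So the equivariant quasi-isomorphisms below are quasi-isomorphisms in each weight.

The intersection of the sets $V_a\times X^{P_a}$, $a\in\alpha$, is $V_\alpha\times X^{P_\alpha}$ if $\alpha\in\cA$, and is empty otherwise. Consider a section of $E\boxtimes L$ over it which is diagonally invariant and has weight $\lam$ for the first factor. It has weight $-\lam$ for the second factor, so it equals $s\otimes\sigma_{P_\alpha}$ with $s\in\Gamma(V_\alpha,E)_\lam$. Hence $C^*(\cK)$ is the part of $(T\times T)$-weight $(\lam,-\lam)$ in the \v Cech complex of $E\boxtimes L$.

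Comparing two Stein covers with their union, we see by Leray's theorem that the cohomology of $C^*(\cK)$ does not depend on the cover. The cover of Lemma~\ref{L:quot} is the preimage of a Stein cover of $M_{cut}$. For that cover, $C^*(\cK)$ is the weight $\lam$ part of the \v Cech complex of $E_{cut}$. This proves the first assertion. Restricting to $M\times X_P$ proves the second.

For the third, fix $x\in M$ and let $\cA_x=\{\alpha\in\cA:x\in V_\alpha\}$. This complex is the union, over all cells $P$, of the full simplices $A_P$ on the sets $\{a:x\in V_a,\ P_a\le P\}$. We have $A_P\cap A_Q=A_{P\cap Q}$, where $A_\emptyset=\emptyset$. By \eqref{E:adapt}, this cover of $\cA_x$ has the same nerve as the cover of $\Delta_x$ by the convex polytopes $P\cap\Delta_x$. By the nerve theorem $\cA_x$ is homotopy equivalent to $\Delta_x$, and so it is contractible.

Let $\ZZ_V$ be the constant sheaf on $V$ extended by zero. We have just shown that
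$$
 \cdots\to\bigoplus_{\alpha\in\cA,\ |\alpha|=2}\ZZ_{V_\alpha}\to\bigoplus_a\ZZ_{V_a}\to\ZZ_M\to0
$$
is exact on stalks. It is a subcomplex of the resolution formed from all sets $\alpha$. Moreover $\operatorname{Ext}^p(\ZZ_{V_\alpha},\cO(E))=H^p(V_\alpha,E)=0$ for $p>0$. Applying $\operatorname{Hom}(\,\cdot\,,\cO(E))$, we find that the projection of the full \v Cech complex of $\{V_a\}$ onto its components with $\alpha\in\cA$ is a quasi-isomorphism. The weight $\lam$ part of the target is $C^*(\CC)$.
\end{proof}

\section{Filtrations. Proof of the inequalities}\label{S:filt}

By Proposition~\ref{P:cech}, it remains to compare cellular sheaves. The following observation will be used several times.

\begin{Lem}\label{L:half}
Let $\cS$ be a sheaf on a locally closed subset $\Omega$ of a real vector space. Suppose that each line in a fixed direction either misses $\Omega$ or meets it in a half-open interval, possibly unbounded, on which $\cS$ is constant. Then $H^*_c(\Omega,\cS)=0$.
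\end{Lem}

\begin{proof}
Let $\rho$ be the projection along these lines. The stalks of $R\rho_!\cS$ are the compactly supported cohomology groups of the fibres, which vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{T:cut}(a)}
Let $h(R)$ be the number of chambers from which $R$ can be reached by a path of length $\ge0$. If $R\to R'$, then $h(R)\le h(R')$. As there is no $\lam$-cycle, equality holds exactly when the wall is neutral. For any cell $P$, let $h(P)$ be the maximum of $h(R)$ over the chambers $R\ge P$.

We claim that this maximum is attained exactly at the chambers with $\nu_P\in C_P(R)$. For a wall $F\ge P$ we have $\nu_F-\nu_P\in\lin F$, so $\nu_P$ determines the arrows across $F$. If $\nu_P\notin C_P(R)$, then $\nu_P\notin C_F(R)$ for some facet $F\ge P$ of $R$. The chamber across $F$ then has a larger value of $h$, so $R$ is not a maximum. On the other hand, the cones $C_P(R)$ containing $\nu_P$ cover a neighbourhood of $\nu_P$. Any two of these chambers are therefore connected through walls $F$ with $\nu_P\in C_P(F)$. Such walls are neutral, so $h$ has the same value on all these chambers. The claim follows.

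Let $P\le Q$. Then $h(Q)\le h(P)$, and by the claim and \eqref{E:kappa}, equality holds exactly when $\kappa(P,Q)=1$. Let $\mathcal F_j\subset\CC$ be the subsheaf whose stalk at $P$ is $\CC$ if $h(P)\le j$, and zero otherwise. We obtain
$$
 \bigoplus_j\mathcal F_j/\mathcal F_{j-1}\cong\cK .
$$
So $C^*(\CC)$ has a finite filtration with associated graded complex $C^*(\cK)$. This gives the spectral sequence. If all walls are neutral, then $h$ is constant and $\cK=\CC$. \qed

\subsection{Proof of Theorem~\ref{T:pieces}(a)}
Let $\CC_Q$ be the constant sheaf on the closed cell $Q$. Orient the cells, and let $\cD^*$ be the complex with terms $\cD^p=\bigoplus_{\codim Q=p}\CC_Q$ whose differential is restriction to facets, with incidence signs. Its stalk at a cell $S$ is the Borel--Moore chain complex of the complete fan $\{C_S(Q)\}$. Hence $\cD^*$ is a resolution of $\CC$.

For a cell $Q$, let $Q^-\ge Q$ be the unique cell with $-\nu_Q\in\ri C_Q(Q^-)$. We shall filter $\cD^*$ so as to group the cells $Q$ according to $Q^-$.

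Since there is no strict cycle, there is an integer function $h$ on the chambers which strictly increases across each oriented wall. This time let $h(Q)$ be the \emph{minimum} of $h(R)$ over the chambers $R\ge Q$. A minimizing chamber satisfies $-\nu_Q\in C_Q(R)$. Otherwise some facet $F\ge Q$ of $R$ would be oriented into $R$, and the chamber across $F$ would have a smaller value of $h$. Thus $R\ge Q^-$, and $h(Q)=h(Q^-)$.

Order the pairs $g(Q)=(h(Q),\dim Q^-)$ lexicographically. They depend only on $Q^-$. We claim that
\begin{equation}\label{E:g}
 S\le Q\ \Longrightarrow\ g(S)\le g(Q),\text{ with equality only if }S^-=Q^- .
\end{equation}
Certainly $h(S)\le h(Q)$. If these numbers are equal, a minimizing chamber $R$ for $Q$ is also minimizing for $S$. Then $S^-$ is the face of $R$ cut out by its neutral facets containing $S$, and $Q^-$ is the face cut out by its neutral facets containing $Q$. Hence $S^-\le Q^-$, which proves \eqref{E:g}.

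By \eqref{E:g}, $g$ defines a finite filtration of $\cD^*$ with associated graded complex $\bigoplus_P\cD_P^*$, where $\cD^*_P$ consists of the terms $\CC_Q$ with $Q^-=P$. We show that $\cD_P^*$ is a resolution of $\cK_P$ starting in degree $\codim P$.

If $\nu_P\notin\lin P$, both are zero. Otherwise fix $S\le P$ and put $\nu=\nu_S\in\lin P$. Write $C_S(P)=\{\ell_i\ge0\}\subset\lin P$, with one linear form $\ell_i$ for each facet. A cell $Q$ with $S\le Q\le P$ satisfies $Q^-=P$ exactly when $\ell_i(\nu)<0$ for every $\ell_i$ vanishing on $C_S(Q)$. So the stalk of $\cD^*_P$ at $S$ is the Borel--Moore chain complex of
$$
 \Omega=\{y\in C_S(P):\ \ell_i(y)>0\text{ whenever }\ell_i(\nu)\ge0\},
$$
whose homology is dual to $H_c^*(\Omega,\CC)$. If $\nu\in C_S(P)$, only the term $Q=P$ occurs. If not, some $\ell_i(\nu)$ is negative, and each line in the direction $\nu$ meets $\Omega$ in a half-open interval or not at all. The stalk is then acyclic by Lemma~\ref{L:half}. Thus the only cohomology sheaf of $\cD_P^*$ is $\cK_P\subset\CC_P$.

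The total complex of $C^*(\cD^*)$ therefore computes $H^*(M,E)_\lam$, and its filtration gives the required spectral sequence. \qed

\subsection{Proof of Corollary~\ref{C:rank}}
(a) This is the argument behind the acyclicity theorem of \cite{Ed}. Let $a_R\in\ft$ be the slope of the convex function on $R$. For chambers separated by a wall $F$ put $c(R,R')=\langle\nu_F,a_{R'}-a_R\rangle$. If $R\to R'$, this number is nonnegative, and it is positive if $F$ is oriented. The sum of $c$ around a cell $P$ of codimension two is zero, because each $\nu_F$ may be replaced by $\nu_P$. Any loop in $\ft^*$ bounds a generic disc, so the sum of $c$ along any closed path is zero. Hence there is no $\lam$-cycle.

(b) In rank one every subdivision is regular, and for $\lam=0$ every wall is neutral. So let $\dim T=2$ and let $\lam\ne0$ point upwards. We adapt the planar argument of \cite{GY}. The neutral walls are the vertical ones. Consider the connected components $G$ of the union of the open chambers and the open vertical walls. A chamber has at most two vertical sides, lying over the ends of its horizontal projection. Hence each $G$ is a horizontal chain of chambers. It is open and projects onto an open interval $I_G$ with connected fibres.

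If $G\ne G'$ and $I_G$ meets $I_{G'}$, one of the two sets lies below the other over the whole of $I_G\cap I_{G'}$. Write $G<G'$ if $G$ is the lower one. A $\lam$-cycle gives a cycle $G_1<\dots<G_m<G_1$. Take a shortest one; then $m\ge3$. Choose $i$ with $\sup I_{G_i}$ minimal. The intervals of $G_{i-1},G_i,G_{i+1}$ have a common point, so $G_{i-1}<G_{i+1}$. This shortens the cycle, a contradiction.

(c) Take the product of the fan of Section~\ref{SS:ex} with $\RR^{\dim T-3}$.

(d) All walls are neutral for $\lam=0$. \qed

\subsection{Proof of Theorem~\ref{T:circle}}
For $k>0$, the sheaves $\cK_+$ and $\cK_-$ are the constant sheaves on $[0,\infty)$ and $(-\infty,0)$, extended by zero. Hence $\cK=\cK_+\oplus\cK_-$, and the sequence $0\to\cK_-\to\CC\to\cK_+\to0$ is exact. The case $k<0$ is symmetric. For $k=0$ we have $\cK=\CC$ and an exact sequence $0\to\CC\to\cK_+\oplus\cK_-\to\cK_{\{0\}}\to0$. Apply $C^*$ and Proposition~\ref{P:cech}, noting that the circle acts trivially on $(M_{red},E_{red})$. \qed

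\section{Toric manifolds. Proof of necessity}\label{S:toric}

Let $M$ be the toric manifold of a Delzant polytope $\Delta$ for a torus $\widehat T$. Let $\pi:\Delta\to\ft^*$ be an affine map whose linear part takes weights to weights. It defines a homomorphism $T\to\widehat T$ and a moment map for the resulting $T$-action. Let $B$ be a union of facets of $\Delta$, let $D$ be the corresponding reduced divisor, and put $E=\cO(-D)\otimes\CC_\lam$. The next statement adapts to cuts the description of toric cohomology by sheaves on the polytope \cite{Bro}.

\begin{Prop}\label{P:toric}
If $\cS$ is one of $\CC$, $\cK$, $\cK_P$, then the cohomology of $C^*(\cS)$ is $H_c^*(\Delta\setminus B,\pi^{-1}\cS)$.
\end{Prop}

\begin{proof}
For a face $G$ of $\Delta$, let $V_G$ be the affine chart formed by the orbits of the faces containing $G$. If $x$ lies in the orbit of $G$, then $\Delta_x=\pi(G)$. Take as indices the pairs $a=(G,P)$ for which $\ri G\cap\pi^{-1}(\ri P)$ is nonempty, with $V_a=V_G$ and $P_a=P$. Then \eqref{E:adapt} holds.

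These nonempty intersections are the open cells of a subdivision of $\Delta$. Let $W_a$ be their open stars. The intersection $W_\alpha$ is empty for $\alpha\notin\cA$. For $\alpha\in\cA$, let $G_\alpha$ be the smallest face containing the faces that occur in $\alpha$, so that $V_\alpha=V_{G_\alpha}$. Averaging one point from each of the cells $a\in\alpha$ shows that $(G_\alpha,P_\alpha)$ is again an index, and $W_\alpha$ is its open star. On the open star of a cell, a sheaf constant along open cells has no higher cohomology, and its sections form the stalk at that cell.

The torus $\widehat T$ acts on $C^*(\cS)$, since $\Gamma(V_G,E)_\lam=\Gamma(V_G,\cO(-D))^T$. The cohomology is finite-dimensional by Proposition~\ref{P:cech}, so it is the sum of its $\widehat T$-weight spaces. The weights $m$ that occur are annihilated by the linear part of $\pi$.

Let $n_H$ be the inward normal of a facet $H$. Let $\Omega_m$ be obtained from $\Delta$ by removing the facets with $\langle m,n_H\rangle<0$, and the facets $H\subset B$ with $\langle m,n_H\rangle=0$. The monomial of weight $m$ is a section of $\cO(-D)$ over $V_G$ exactly when $\ri G\subset\Omega_m$. So the weight $m$ part of $C^*(\cS)$ is the \v Cech complex, for the cover $\{W_a\}$, of $\pi^{-1}\cS|_{\Omega_m}$ extended by zero. Its cohomology is $H_c^*(\Omega_m,\pi^{-1}\cS)$.

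We have $\Omega_0=\Delta\setminus B$. If $m\ne0$, a line in the direction $m$ either misses $\Omega_m$ or meets it in a chord of $\Delta$ with only the forward endpoint removed. The map $\pi$ is constant on this chord, so the cohomology vanishes by Lemma~\ref{L:half}.
\end{proof}

\subsection{Proof of Theorems~\ref{T:cut}(b) and \ref{T:pieces}(b)}
Take a $\lam$-cycle. At each wall crossing choose two rational points, one on either side, close to a relative interior point of the wall. Number them $a_1,\dots,a_N$ along the cycle, with indices modulo $N$. The closed polygon through them stays in the open chambers, except where it crosses the walls of the cycle at relative interior points.

Let $\Sigma=\{s\in\RR^N_{\ge0}:\sum s_i=1\}$, and let $\Gamma\subset\Sigma$ be the circle formed by the edges between consecutive vertices. Put $\pi(s)=\sum s_ia_i$. For small $\eps>0$ define $\Delta\subset\Sigma\times[0,1]$ by
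$$
 u+1-s_i\ge3\eps,\qquad u+1-s_i-s_{i+1}\ge\eps\qquad(1\le i\le N),
$$
where $u$ is the last coordinate. This is a Delzant polytope. Its manifold $M$ is obtained from $\CC P^{N-1}\times\CC P^1$ by blowing up $N$ fixed points, and then the disjoint proper transforms of $N$ invariant lines. Put $\pi(s,u)=\pi(s)$. We multiply the standard lattice by a common denominator of the $a_i$, so that the linear part of $\pi$ is integral.

Let $B'$ be the facet $u=1$, let $B''$ be the union of the $2N$ new facets, and let $B=B'\sqcup B''$. Lemma~\ref{L:half}, applied in the $u$-direction, gives $H_c^*(\Delta\setminus B',\pi^{-1}\cS)=0$. Therefore
$$
 H_c^{p+1}(\Delta\setminus B,\pi^{-1}\cS)\cong H^p(B'',\pi^{-1}\cS).
$$
The projection to $\Sigma$ maps $B''$ homeomorphically onto $\{f\le\eps\}$, where
$$
 f(s)=\min_i\min\{(1-s_i)/3,\ 1-s_i-s_{i+1}\}.
$$
This function is piecewise linear and nonnegative, and its zero set is $\Gamma$. The complex $Rf_*\pi^{-1}\cS$ is constructible, so for small $\eps$ its cohomology over $[0,\eps]$ is its stalk at $0$. With Proposition~\ref{P:toric} we obtain
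$$
 H^{p+1}(C^*(\cS))\cong H^p(\Gamma,\pi^{-1}\cS)\qquad\text{for all }p\in\ZZ.
$$

For $\cS=\CC$ this gives $b_\lam(M,E)=t+t^2$. At a crossing $R\to R'$ of a wall $F$ we have $\kappa(F,R')=1$, while $\kappa(F,R)=0$ exactly when $F$ is oriented. There is at least one oriented crossing. Hence $\pi^{-1}\cK|_\Gamma$ is the direct sum of the constant sheaves on the half-open arcs between consecutive oriented crossings. It has no cohomology, and $b_\lam(M_{cut},E_{cut})=0$.

Suppose the cycle is strict. For a chamber $R$, the sheaf $\pi^{-1}\cK_R|_\Gamma$ is again a sum of constant sheaves on half-open arcs, one for each visit to $R$. For all other cells $P$ we have $\pi^{-1}\cK_P|_\Gamma=0$. Thus $b_\lam(M_P,E_P)=0$ for every $P$. \qed

\begin{Rem}
In the presence of a $\lam$-cycle, even the non-equivariant form of \eqref{E:cut} fails. Let a lattice in $\CC$ act on the manifold just constructed through a homomorphism to $T$ with dense image. Lift this action to $E$ and multiply it by a character, so that vectors of weight $\lam$ are fixed. The quotient of $\CC\times M$ is a K\"ahler $T$-manifold $M'$ with a line bundle $E'$. Both $M'$ and $M'_{cut}$ are flat bundles over an elliptic curve. The weights other than $\lam$ contribute nontrivial unitary flat line bundles to the direct images, and these are acyclic. Hence $H^*(M'_{cut},E'_{cut})=0$, while $H^*(M',E')\neq0$.
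\end{Rem}

\subsection{Proof of \eqref{E:ex}}\label{SS:expf}
Apply Proposition~\ref{P:toric} with $B=\partial\Delta$. The versions in rank two and rank three give the same sheaves on $\Delta$. For $\cS=\CC$ we get the compactly supported cohomology of an open rectangle, so $b_\lam(M,E)=t^2$.

No wall meeting $\Delta$ is neutral. On $\Delta$ we therefore have $\cK=\bigoplus_R\cK_R$, and $\cK_P=0$ unless $P$ is a chamber. For the triangle, $\cK_R$ is the constant sheaf on the closed triangle, and it contributes $1$. For each other chamber, the restriction of $\cK_R$ to $\Delta\setminus B$ is the constant sheaf on an open polygon together with one open side. This set is homeomorphic to a closed half-plane, and it contributes $0$. \qed

\end{document}
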